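\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{contModel}{Contamination Model}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Ind}{\mathds 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\bV}{\mathbf V}
\newcommand{\bP}{\mathbf P}
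\newcommand{\bI}{\mathbf I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Robust Estimation under Local and Global Corruptions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pittas and Pensia showed that stability-based mean estimators keep their optimal error when the data suffer both arbitrary outliers and perturbations that are small on average in every direction. They also gave an optimal algorithm for distribution learning in the sliced Wasserstein distance. We give short, elementary proofs of both theorems. The main step is to discard a few perturbations so that the rest have bounded second moments. We do this by maximizing one quadratic form over the cube and discarding the coordinates that reach the boundary. An exchange argument then reduces projections of any rank to rank one. These two observations replace the minimax theorem, the Gaussian rounding and the matrix concentration of the original proof.
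\end{abstract}

\section{Introduction}

We consider the task of estimating the mean, or the whole distribution, of a multiset $S_0\subset\R^d$ of $n$ points from a corrupted copy of it. The classical adversary of robust statistics changes few points, but changes them arbitrarily.

\begin{contModel}[Global contamination]\label{mod:global}
For a multiset $S$ of $n$ points, $\cO(S,\eps)$ is the family of $n$-point multisets that share at least $(1-\eps)n$ points with $S$. The adversary picks any $T\in\cO(S,\eps)$.
\end{contModel}

Efficient estimators for this model go back to \cite{DKKLMS16,LRV16}. Many of them need only the following deterministic property of the clean data.

\begin{definition}[Stability; see \cite{DK23}]\label{def:stable}
Let $0<\eps<1/2$ and $\delta\ge\eps$. A multiset $S$ is $(\eps,\delta)$-stable with respect to $\mu$ if each $S'\subseteq S$ with $|S'|\ge(1-\eps)|S|$ has mean within $\delta$ of $\mu$ in Euclidean norm, and covariance within $\delta^2/\eps$ of $\bI$ in operator norm.
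\end{definition}

\begin{definition}[Stability-based algorithm]\label{def:alg}
A polynomial-time algorithm $\cA$ is stability-based if, whenever $T\in\cO(S,\eps)$ and $S$ is $(\eps,\delta)$-stable with respect to $\mu$, the output $\cA(T,\eps,\delta)$ is within $O(\delta)$ of $\mu$ with high probability.
\end{definition}

Pittas and Pensia \cite{PP25} study an adversary that may, in addition, move every point. Let $\cV_k$ be the set of orthogonal projections of rank $k$ on $\R^d$.

\begin{contModel}[Local and global contamination]\label{mod:both}
Given $S_0=\{x_1,\dots,x_n\}$, the adversary chooses $\Delta_1,\dots,\Delta_n\in\R^d$ with
\begin{equation}\label{eq:local}
\frac1n\sum_{i=1}^n\|\bV\Delta_i\|\le\rho\qquad\text{for all }\bV\in\cV_k,
\end{equation}
forms $S=\{x_i+\Delta_i\}_{i\in[n]}$, and picks any $T\in\cO(S,\eps)$. We call $T$ an $(\eps,\rho,k)$-corruption of $S_0$.
\end{contModel}

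\subsection{Motivating Question}

Condition \eqref{eq:local} bounds first moments only, whereas stability concerns second moments. The proof in \cite{PP25} bridges this gap by showing that the $\Delta_i$ have bounded second moments once $\eps n$ of them are discarded. It relaxes subsets to weights and projections to their convex hull, and applies the minimax theorem. It then returns to projections by Gaussian rounding and covariance concentration, and rounds the weights back to a subset. Distribution learning further uses a generalized notion of stability, a certificate lemma from \cite{NGS24}, and the analysis of a randomized filter.

\begin{question}\label{q}
Can one name the points to be discarded directly, and deduce the results of \cite{PP25} without these tools?
\end{question}

\subsection{Our Results}

We answer Question~\ref{q} affirmatively for both main results of \cite{PP25}. Below, $c$ is a small enough and $C$ a large enough absolute constant.

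\subsubsection{Mean Estimation}

\begin{restatable}[Mean estimation; Theorem 1.4 of \cite{PP25}]{theorem}{ThmMean}\label{thm:mean}
Let $1/n\le\eps<c$, $\delta\ge\eps$ and $\rho>0$. Let $S_0$ be $(\eps,\delta)$-stable with respect to $\mu$, and let $T$ be an $(\eps,\rho,1)$-corruption of $S_0$. Then every stability-based algorithm, run on $(T,2\eps,C(\delta+\rho))$, returns with high probability a vector $\widehat\mu$ with $\|\widehat\mu-\mu\|\lesssim\delta+\rho$.
\end{restatable}

Our wording makes two conventions explicit. First, the statement in \cite{PP25} passes the rate $\eps$ to the algorithm, while its proof presents $T$ as a $2\eps$-corruption of a stable set. We state what that proof gives. Remark~\ref{rem:rate} shows that any constant larger than $1$ may replace $2$, and that the input $\eps$ itself works for algorithms with the usual guarantee of \cite{DKP20}. Second, we assume $\eps n\ge1$. Otherwise there are no outliers, and the sample mean has error at most $\delta+\rho$. Appendix~\ref{app} shows that neither convention can be dropped if Definition~\ref{def:alg} is read literally.

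\subsubsection{Distribution Learning}

For multisets $A$ and $B$, the sliced Wasserstein distance is
\[
W_{1,k}(A,B)=\max_{\bV\in\cV_k}\ \inf_\pi\int\|\bV(y-x)\|\,d\pi(y,x),
\]
where $\pi$ ranges over couplings of the uniform distributions on $A$ and $B$.

\begin{restatable}[Distribution learning; Theorem 1.8 of \cite{PP25}]{theorem}{ThmDist}\label{thm:dist}
Let $0<\eps<c$, $\delta\ge\eps$, $\rho>0$ and $1\le k'\le k\le d$. Let $S_0$ be $(\eps,\delta)$-stable with respect to $\mu$, and let $T$ be an $(\eps,\rho,k)$-corruption of $S_0$. Given $T$, $\eps$ and $k'$, a polynomial-time algorithm finds $\widehat S\subseteq T$ such that $W_{1,k'}(\widehat S,S_0)\lesssim\delta\sqrt{k'}+\rho$ with high probability.
\end{restatable}

The proof of Theorem~\ref{thm:mean} cites nothing. The algorithm of Theorem~\ref{thm:dist} calls two standard subroutines: a mean estimator for global outliers alone (Fact~\ref{fact}) and the ellipsoid method. We do not revisit the results of \cite{PP25} on principal component analysis and sum-of-squares algorithms.

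\subsection{Related Work}

Nietert, Goldfeld and Shafiee \cite{NGS24} gave efficient algorithms when the local perturbations are small in Euclidean norm, which is the case $k=d$. There the points to discard are found by Markov's inequality. Our work is closest to \cite{PP25}, from which we keep two ideas: treating the badly perturbed points as extra outliers, and truncating the clean data at scale $\delta/\eps$ to control a cross term.

The statement of our rank-one pruning step (Lemma~\ref{lem:cube}) is known up to a constant. Steinhardt, Charikar and Valiant \cite{SCV18} proved such a result by minimax duality and Khintchine's inequality. It also follows, with an extra factor $\pi/2$, from Grothendieck--Pietsch factorization; see \cite[Section 2.3]{Tro09} and \cite[Theorem 7.1]{RV18}. The version for higher rank is due to \cite{PP25}, building on \cite{SCV18,DKP20,DL22}. Our contribution is the proofs, which we have not found in the literature. Optimizing over a cube and using second-order optimality on the unsaturated coordinates is in the spirit of partial coloring. Friedland \cite{Fri26} uses this device for spectral sparsification, with a different objective designed to saturate many coordinates. Finally, our algorithm's convex program is a rank-$k$ form of the one used in \cite{CDG19}.

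\subsection{Overview of Techniques}

\paragraph{Choosing what to discard.}
For $k=1$, condition \eqref{eq:local} says that $\|\frac1n\sum_i a_i\Delta_i\|\le\rho$ for all $a\in[-1,1]^n$. We maximize the square of this norm minus a multiple of $\|a\|^2$. The penalty allows only $\eps n$ coordinates to reach $\pm1$. On the other coordinates the quadratic form must be negative semidefinite, and this is exactly the second moment bound we need.

\paragraph{Higher rank.}
Remove the $k$ orthogonal directions in which the perturbations are largest. What remains satisfies the rank-one condition with radius $\rho/\sqrt k$. The removed part is small in Euclidean norm, so Markov's inequality handles it.

\paragraph{Using the pruned perturbations.}
A single estimate (Lemma~\ref{lem:moment}) controls the weighted second moments of the perturbed data. In rank one it gives stability, and hence Theorem~\ref{thm:mean}. In rank $k$ it shows that a convex program suppresses the outliers, which gives Theorem~\ref{thm:dist}.

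\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:prune} prunes the perturbations, and Section~\ref{sec:moment} proves the second moment estimate. Sections~\ref{sec:mean} and~\ref{sec:dist} prove the two theorems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
The norm $\|\cdot\|$ of a vector is Euclidean. For a family $f=(f_i)_{i\in[n]}$ of numbers, vectors or matrices, $\E[f]=\frac1n\sum_i f_i$. Operations on families act index by index, so \eqref{eq:local} reads $\E\|\bV\Delta\|\le\rho$. For $B\subseteq[n]$, we write $\Ind_B$ for its indicator and $B^c$ for its complement. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants. When they occur in a hypothesis, the constants in the conclusion depend only on those in the hypothesis.

\paragraph{Corrupted data.}
We index $T=\{y_1,\dots,y_n\}$ so that $y_i=x_i+\Delta_i$ outside a set $N\subseteq[n]$ with $|N|\le\eps n$. Every subspace of dimension less than $k$ lies in one of dimension $k$, so \eqref{eq:local} implies the same condition for all smaller ranks.

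\medskip
The next fact involves no local perturbations. Among the proofs, only that of Theorem~\ref{thm:dist} uses it.

\begin{fact}[{\cite[Theorem 1.3]{DKP20}}]\label{fact}
There are an absolute constant $L_0\ge1$ and a polynomial-time algorithm with the following guarantee. Suppose that $T\in\cO(S,\eps)$, and that some subset of $S$ of size at least $(1-\eps)|S|$ is $(L_0\eps,\delta)$-stable with respect to $\mu$. Then, on input $(T,\eps)$, the output is within $O(\delta)$ of $\mu$ with high probability.\footnote{In \cite{DKP20}, second moments are centered at $\mu$ instead of at the mean of the subset. The two matrices differ by at most $\delta^2$ in operator norm, which changes $\delta$ by a constant factor.}
\end{fact}

\section{From First Moments to Second Moments}\label{sec:prune}

We begin with rank one, which is all that mean estimation needs.

\begin{lemma}[Pruning in rank one]\label{lem:cube}
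Let $\rho,\eta>0$, and suppose that $\E|\ip v\Delta|\le\rho$ for all unit vectors $v$. Then there is $J\subseteq[n]$ with $|J|\le\eta n$ such that $\E[\Ind_{J^c}\ip v\Delta^2]\le\rho^2/\eta$ for all unit vectors $v$.
\end{lemma}

\begin{proof}
Let $a$ maximize the quadratic form
\[
Q(a)=\bigl\|\E[a\Delta]\bigr\|^2-\frac{\rho^2}{\eta}\E[a^2]
\]
over $[-1,1]^n$, and let $J=\{i:|a_i|=1\}$. For every unit $v$ we have $\ip v{\E[a\Delta]}\le\E|\ip v\Delta|\le\rho$. Hence
\[
0=Q(0)\le Q(a)\le\rho^2-\frac{\rho^2}{\eta}\cdot\frac{|J|}{n},
\]
so $|J|\le\eta n$.

Fix a unit vector $v$ and put $b=\Ind_{J^c}\ip v\Delta$. Since $b$ vanishes on $J$, both $a+tb$ and $a-tb$ lie in the cube for small $t>0$. Therefore $2t^2Q(b)=Q(a+tb)+Q(a-tb)-2Q(a)\le0$. It follows that
\[
\bigl(\E[b^2]\bigr)^2=\ip v{\E[b\Delta]}^2\le\bigl\|\E[b\Delta]\bigr\|^2\le\frac{\rho^2}{\eta}\E[b^2],
\]
and so $\E[b^2]\le\rho^2/\eta$.
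\end{proof}

The general case follows from the rank-one case.

\begin{proposition}[Pruning in rank $k$]\label{prop:rank}
If \eqref{eq:local} holds, then there is $J\subseteq[n]$ with $|J|\le\eps n$ such that $\E[\Ind_{J^c}\|\bV\Delta\|^2]\le8\rho^2/\eps$ for all $\bV\in\cV_k$.
\end{proposition}

\begin{proof}
Choose orthonormal $v_1,\dots,v_k$ maximizing $\sum_j\E|\ip{v_j}\Delta|$, and let $\bP$ project onto their span. By Cauchy--Schwarz the sum is at most $\sqrt k\,\E\|\bP\Delta\|\le\sqrt k\rho$, so one of its terms is at most $\rho/\sqrt k$. Exchanging that $v_j$ for a unit vector $u$ in the kernel of $\bP$ cannot increase the sum. Thus $\E|\ip u\Delta|\le\rho/\sqrt k$ for every such $u$.

So $\Delta'=(\bI-\bP)\Delta$ satisfies the hypothesis of Lemma~\ref{lem:cube} with radius $\rho/\sqrt k$. Let $J_1$ be the set it gives for $\eta=\eps/2$. Let $J_2=\{i:\|\bP\Delta_i\|>2\rho/\eps\}$, which has size at most $\eps n/2$ by Markov's inequality. Put $J=J_1\cup J_2$. For $\bV\in\cV_k$, summing the bound of Lemma~\ref{lem:cube} over an orthonormal basis of the range of $\bV$ gives
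\[
\E[\Ind_{J^c}\|\bV\Delta\|^2]
\le2\E[\Ind_{J_2^c}\|\bP\Delta\|^2]+2\E[\Ind_{J_1^c}\|\bV\Delta'\|^2]
\le2\cdot\frac{2\rho}{\eps}\cdot\rho+2k\cdot\frac{\rho^2/k}{\eps/2}
=\frac{8\rho^2}{\eps}.\qedhere
\]
\end{proof}

\section{Pruned Perturbations Preserve Second Moments}\label{sec:moment}

The next lemma treats perturbation and reweighting together.

\begin{lemma}[Weighted second moments]\label{lem:moment}
Let $\{x_i\}_{i\in[n]}$ be $(\eps,\delta)$-stable with respect to $\mu$, with $\eps n\ge1$. Let $\bV\in\cV_k$ and $D\ge\delta\sqrt k$. Suppose that $z_1,\dots,z_n$ satisfy $\E\|\bV z\|\lesssim D$ and $\E\|\bV z\|^2\lesssim D^2/\eps$. Put $g=\|\bV(x-\mu+z)\|$. Then:
\begin{enumerate}
\item[(a)] $\E[wg^2]=k+O(D^2/\eps)$ for every $w\in[0,1]^n$ with $\E[1-w]\lesssim\eps$;
\item[(b)] $\E[\Ind_Bg^2]\lesssim D^2/\eps$ for every $B\subseteq[n]$ with $|B|\lesssim\eps n$.
\end{enumerate}
\end{lemma}

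\begin{proof}
Assume $\mu=0$ and put $f=\|\bV x\|$. If $|A|\le\eps n$, stability shows that $\E[\Ind_{A^c}xx^\top]$ is within $\delta^2/\eps+\delta^2+\eps\le3\delta^2/\eps$ of $\bI$ in operator norm. The three terms come from the covariance, the mean and the missing mass. Taking the trace against $\bV$ gives
\begin{equation}\label{eq:clean}
\bigl|\E[\Ind_{A^c}f^2]-k\bigr|\le3D^2/\eps.
\end{equation}
Now let $A$ index the $\lfloor\eps n\rfloor\ge\eps n/2$ largest values of $f$. Comparing \eqref{eq:clean} for $A$ and for $\emptyset$ gives $\E[\Ind_Af^2]\le6D^2/\eps$. Hence $f_i^2\le12D^2/\eps^2$ for $i\notin A$, and $\E[\Ind_Af]\lesssim D$ by Cauchy--Schwarz.

Write $g=b+r$ with $b=\Ind_{A^c}f$. Since $|r|\le\|\bV z\|+\Ind_Af$, we have
\[
0\le b\lesssim D/\eps,\qquad\E|r|\lesssim D,\qquad\E[r^2]\lesssim D^2/\eps.
\]
So each term on the right of
\[
wg^2-b^2=2wbr+wr^2-(1-w)b^2
\]
has average $O(D^2/\eps)$ in absolute value. Also $\E[b^2]=k+O(D^2/\eps)$ by \eqref{eq:clean}, which proves (a). For (b), subtract (a) with $w=\Ind_{B^c}$ from (a) with $w=1$.
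\end{proof}

\section{Mean Estimation: Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

\ThmMean*

\begin{proof}
Take $J$ from Lemma~\ref{lem:cube} with $\eta=\eps$. Undo the perturbations on $J$: let $z=\Ind_{J^c}\Delta$ and $S^*=\{x_i+z_i\}_{i\in[n]}$. Then $T$ and $S^*$ agree outside $N\cup J$, so $T\in\cO(S^*,2\eps)$. Put $D=\delta+\rho$. The theorem is now the case $L=2$ of the following claim:
\begin{equation}\label{eq:claim}
\text{for each constant $L\ge1$ with $L\eps<1/2$, $S^*$ is $(L\eps,O(D))$-stable with respect to $\mu$.}
\end{equation}

Assume $\mu=0$. Fix a unit vector $v$ and a set $K\subseteq[n]$ with $p:=|K|/n\ge1-L\eps$. Put $s=\ip v{x+z}$. By the choice of $J$, Lemma~\ref{lem:moment} applies with $\bV=vv^\top$ and $g=|s|$. By part (b) and Cauchy--Schwarz,
\[
|\E[\Ind_Ks]|\le|\E\ip vx|+\E|\ip vz|+\sqrt{L\eps\,\E[\Ind_{K^c}s^2]}\lesssim D.
\]
So the mean of $s$ over $K$ is $O(D)$. By part (a), its variance over $K$ is
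\[
p^{-1}\E[\Ind_Ks^2]-O(D^2)=1+O(\eps+D^2/\eps+D^2)=1+O(D^2/\eps),
\]
where we used $D\ge\eps$. Since $v$ and $K$ were arbitrary, \eqref{eq:claim} follows.
\end{proof}

\begin{remark}[The outlier rate given to the algorithm]\label{rem:rate}
Taking $\eta=\gamma\eps$ for a constant $\gamma\in(0,1)$ proves the theorem with $(1+\gamma)\eps$ in place of $2\eps$, with constants depending on $\gamma$. Also, \eqref{eq:claim} with $L=L_0+1$ shows that $\{x_i+\Delta_i\}_{i\notin J}$ is $(L_0\eps,O(D))$-stable. This is a subset of $S$ with at least $(1-\eps)n$ points. So every algorithm with the guarantee of Fact~\ref{fact} has error $O(\delta+\rho)$ when given the rate $\eps$ itself.
\end{remark}

\section{Distribution Learning: Proof of Theorem~\ref{thm:dist}}\label{sec:dist}

\ThmDist*

An $(\eps,\rho,k)$-corruption is also an $(\eps,\rho,k')$-corruption, so we may assume $k=k'$. If $\eps n<1$, then $T=S$ and we return $T$, which has error at most $\rho$. Otherwise we run Algorithm~\ref{alg}.

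\begin{algorithm}[h]
\caption{Distribution learning by one convex program}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $T=\{y_1,\dots,y_n\}$, the rate $\eps$, and the rank $k$.
\State Compute $\widehat\mu$ by running the algorithm of Fact~\ref{fact} on $(T,2\eps)$.
\State Let $\Phi(w)=\max_{\bV\in\cV_k}\E[w\|\bV(y-\widehat\mu)\|^2]$.
\State Find $w$ minimizing $\Phi$, up to additive error $\eps$, over $\{w\in[0,1]^n:\E[w]\ge1-2\eps\}$.
\State \textbf{return} $\widehat S=\{y_i:w_i\ge1/2\}$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
By \eqref{eq:claim} with $L=2L_0$ and Fact~\ref{fact}, we have $\|\widehat\mu-\mu\|\lesssim\delta+\rho$ with high probability. Condition on this event, and translate so that $\widehat\mu=0$. Put $D=\delta\sqrt k+\rho$, so that $\|\mu\|\lesssim D$ and $\eps k\le D^2/\eps$. Take $J$ from Proposition~\ref{prop:rank} and let $G=(N\cup J)^c$, so that $|G^c|\le2\eps n$.

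We apply Lemma~\ref{lem:moment} twice. With $z=\mu+\Ind_{J^c}\Delta$ we have $g_i=\|\bV y_i\|$ for $i\in G$, and with $z\equiv\mu$ we have $g=\|\bV x\|$. Thus, for every $\bV\in\cV_k$,
\begin{align}
\E[u\Ind_G\|\bV y\|^2]&=k+O(D^2/\eps)&&\text{if $u\in[0,1]^n$ and $\E[u]\ge1-2\eps$,}\label{eq:good}\\
\E[\Ind_B\|\bV x\|^2]&\lesssim D^2/\eps&&\text{if $|B|\le6\eps n$.}\label{eq:tail}
\end{align}

\paragraph{The surviving outliers.}
The vector $\Ind_G$ is feasible, so \eqref{eq:good} with $u=1$ gives $\Phi(w)\le k+O(D^2/\eps)$. Fix $\bV\in\cV_k$. Subtracting \eqref{eq:good} with $u=w$ gives $\E[w\Ind_{G^c}\|\bV y\|^2]\lesssim D^2/\eps$. Let $K=\{i:w_i\ge1/2\}$ and $H=K\cap G$. Markov's inequality gives $|K^c|\le4\eps n$, so $|H^c|\le6\eps n$. Since $\Ind_{K\setminus H}\le2w\Ind_{G^c}$,
\begin{equation}\label{eq:bad}
\E[\Ind_{K\setminus H}\|\bV y\|^2]\lesssim D^2/\eps.
\end{equation}

\paragraph{The coupling.}
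For each $i\in H$, move mass $1/n$ from $y_i$ to $x_i$. This costs at most $\E\|\bV\Delta\|\le\rho$. Let $\alpha$ and $\beta$ be the remaining parts of the uniform distributions on $\widehat S$ and $S_0$. Each has total mass $|H^c|/n\le6\eps$. By \eqref{eq:tail} with $B=H^c$, we have $\int\|\bV\xi\|^2\,d\beta(\xi)\lesssim D^2/\eps$. With $p=|K|/n\ge1-4\eps$, the bounds \eqref{eq:bad} and \eqref{eq:good} give
\[
\int\|\bV\xi\|^2\,d\alpha(\xi)
=\frac1p\E[\Ind_{K\setminus H}\|\bV y\|^2]+\Bigl(\frac1p-1\Bigr)\E[\Ind_H\|\bV y\|^2]
\lesssim\frac{D^2}{\eps}+\eps\Bigl(k+\frac{D^2}{\eps}\Bigr)
\lesssim\frac{D^2}{\eps}.
\]
By the triangle inequality and Cauchy--Schwarz, any coupling of $\alpha$ with $\beta$ costs at most
\[
\int\|\bV\xi\|\,d\alpha(\xi)+\int\|\bV\xi\|\,d\beta(\xi)\lesssim\sqrt{\eps\cdot D^2/\eps}=D.
\]
Since $\bV$ was arbitrary, $W_{1,k}(\widehat S,S_0)\lesssim D$.

\paragraph{Runtime.}
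The function $\Phi$ is a maximum of linear functions of $w$, so it is convex. The maximum is attained by projecting onto $k$ top eigenvectors of $\E[w(y-\widehat\mu)(y-\widehat\mu)^\top]$, which gives both the value and a subgradient. The ellipsoid method \cite{GLS88} therefore finds $w$ in polynomial time.
\end{proof}

\appendix
\section{The Two Conventions in Theorem~\ref{thm:mean}}\label{app}

This appendix is not used in the proofs. Definition~\ref{def:alg} allows an algorithm to fail on inputs outside its promise, and this is why both conventions are needed.

Take any stability-based algorithm and modify it for $d=1$ as follows. On input $(T,\eps',\delta')$, put $\sigma^2=1+\delta'^2/\eps'$ and run two tests:
\begin{enumerate}
\item[(i)] some interval of length $2\sigma\sqrt n$ contains at least $(1-\eps')n$ points of $T$;
\item[(ii)] if $\eps'n<1$, then $T$ has variance at most $\sigma^2$.
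\end{enumerate}
If either test fails, output $\max T$. Otherwise run the original algorithm. An $(\eps',\delta')$-stable set has variance at most $\sigma^2$, so all of its points lie within $\sigma\sqrt n$ of its mean. Every input covered by Definition~\ref{def:alg} therefore passes both tests, and the modified algorithm is still stability-based. In both examples below, $\delta=2\eps$, $\delta'=C(\delta+\rho)$ and $\mu=0$.

\paragraph{The input rate must exceed $\eps$.}
Fix $\rho>0$ and a rational $\eps<c$. Let $n$ be large and even, with $\eps n$ an integer. The set $S_0$ with $n/2$ copies of each of $\pm1$ is $(\eps,2\eps)$-stable. Shift one point by $\rho n$, and replace $\eps n$ other points by $n^2$. For $\eps'=\eps$, test (i) fails, and the output is $n^2$.

\paragraph{The condition $\eps n\ge1$ is needed.}
Let $\eps=\rho=1/(3n)$ and $S_0=\{\sqrt{n/2},-\sqrt{n/2},0,\dots,0\}$. This set has mean $0$ and variance $1$. It is $(\eps,2\eps)$-stable, because no proper subset is large enough to be constrained. Move the two nonzero points outward by $1/6$ each. The variance becomes $1+\Omega(n^{-1/2})$, while $\sigma^2=1+O(1/n)$ for $\eps'\in\{\eps,2\eps\}$. For large $n$, test (ii) fails, and the output exceeds $\sqrt{n/2}$.

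\end{document}
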